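\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The exact error exponent of the Euler characteristic approximation for smooth Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

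\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian random field with $C^2$ sample paths, let $T\subset\R^N$ be a compact set of positive reach, and let $\varphi(A_u)$ be the Euler characteristic of $A_u=\{t\in T:X(t)\ge u\}$. Suppose that $X$ has stationary increments and $T$ is convex, or that $X$ has constant variance. Under nondegeneracy conditions we prove that
$\E\{\varphi(A_u)\}-\P\{\sup_TX\ge u\}=\exp\{-u^2/(2\rho^2)+o(u^2)\}$,
where $\rho$ is given explicitly by the covariance. This determines both the sign of the error and its exponential rate. For an arbitrary variance function, the same $\rho$ gives the exact rate of $\E|\varphi(A_u)-\one_{\{A_u\neq\emptyset\}}|$, and we characterize the fields for which this quantity is super-exponentially small. An example shows that in this generality the signed error can have a faster rate.
\end{abstract}

\section{Introduction}

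Let $X=\{X(t),t\in\R^N\}$ be a smooth centered Gaussian random field and let $T\subset\R^N$ be compact. Write $\nu(t)=\Var X(t)$, $\sigma_T^2=\max_T\nu$ and $A_u=\{t\in T:X(t)\ge u\}$. The tail of $\sup_TX$ can seldom be computed, whereas the mean of the Euler characteristic $\varphi(A_u)$ is a Kac--Rice integral. The expected Euler characteristic heuristic [see Adler and Taylor (2007)] asserts that, for some $\alpha>0$,
\begin{equation}\label{heur}
\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\E\{\varphi(A_u)\}\big(1+o(e^{-\alpha u^2})\big)\qquad\text{as }u\to\infty .
\end{equation}
We denote the error by $\mathrm{Err}(u)=\E\{\varphi(A_u)\}-\P\{\sup_TX\ge u\}$.

For fields of unit variance, Taylor, Takemura and Adler (2005) proved that
\begin{equation}\label{tta}
\liminf_{u\to\infty}-u^{-2}\log|\mathrm{Err}(u)|\ge\frac12+\frac1{2\sigma_c^2},
\end{equation}
with an explicit critical variance $\sigma_c^2$. Aza\"is and Wschebor (2008) treated fields whose variance is maximal in the interior of $T$. Cheng and Xiao (2016, Theorem 4.8) proved \eqref{heur} for fields with stationary increments on rectangles, and remarked that their method gives no value of $\alpha$. Cheng (2024) extended this to general variance functions on rectangles, under a Hessian condition at the maximizers of $\nu$ and again with $\alpha$ unspecified. For finite Karhunen--Lo\`eve expansions on closed manifolds, Kuriki, Takemura and Taylor (2022) bounded the error in terms of an explicit threshold $b_{\rm cri}$. They stated the resulting rate as a limit and conjectured that it persists for infinite expansions.

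These results bound the error from above. Its true order is known in special cases, notably for certain stationary processes on an interval [Piterbarg (1996), Aza\"is, Bardet and Wschebor (2002)]. Taylor, Takemura and Adler (2005) also report a Laplace evaluation for finite expansions of unit variance, and Aza\"is and Wschebor (2008) found the exact rate of a different approximation for isotropic fields.

In this paper we determine the exact rate. Let $S_t$ be the tangent cone of $T$ at $t$, and define
\begin{equation}\label{rho}
\rho^2=\sup_{t\ne s\in T}\rho^2(t,s),\qquad
\rho^2(t,s)=\inf_{\lambda\ge0,\ v\in S_t}\Var\big(X(t)+\lambda[X(s)-X(t)]-\la v,\nabla X(t)\ra\big).
\end{equation}
Clearly $\rho\le\sigma_T$. Under the hypotheses of Cheng and Xiao, and in fact under weaker ones and on every compact convex set, we show that $0<\rho<\sigma_T$ and
\begin{equation}\label{main}
\E\{\varphi(A_u)\}-\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}=\exp\Big\{-\frac{u^2}{2\rho^2}+o(u^2)\Big\}.
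\end{equation}
Thus the approximation is conservative at all high levels, and the supremum of the admissible $\alpha$ in \eqref{heur} is $(\rho^{-2}-\sigma_T^{-2})/2$. The same formula holds for nondegenerate fields of constant variance on sets of positive reach. In particular, \eqref{tta} is an equality for such fields on closed manifolds.

For an arbitrary variance function we prove that the right-hand side of \eqref{main} is the exact order of $\E|\varphi(A_u)-\one_{\{A_u\ne\emptyset\}}|$. For nondegenerate fields this gives the upper bound in the conjecture of Kuriki, Takemura and Taylor. We also show that the conjectured equality can fail for the signed error. Finally, we give a necessary and sufficient condition for $\rho<\sigma_T$, which on rectangles is the condition of Cheng (2024).

As in Taylor, Takemura and Adler (2005), the starting point is that the error comes from critical points which are not global maxima. We treat this as a large deviation problem. The main difficulty in a lower bound is that additional components and holes of $A_u$ contribute with opposite signs. We show that a function realizing the optimal rate can be degenerate in at most one direction, and that the excursion sets of nearby functions therefore have Euler characteristic at least one.

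Section 2 contains the hypotheses. In Section 3 we express $\varphi(A_u)$ as a degree and bound its mean on rare events. Section 4 contains the main results, Theorems \ref{thm:abs}, \ref{thm:signed} and \ref{thm:valid}. Section 5 gives examples and the counterexample. One auxiliary lemma is proved in the Appendix.

\section{Gaussian fields on sets of positive reach}

\subsection{The parameter set}

Throughout, $T$ is compact and has reach at least $r\in(0,\infty)$. This means that every $z$ with $\dist(z,T)<r$ has a unique nearest point $\pi z\in T$. Convex sets and $C^2$ submanifolds, with or without boundary, are examples. The normal cone $N_t$ is the set of $n$ such that $\la n,s-t\ra\le C|s-t|^2$ for some $C$ and all $s\in T$. The tangent cone $S_t$ is its polar.

Put $T^*=\{z:\dist(z,T)\le r/2\}$. We use the following facts from Federer (1959, Theorem 4.8). Each $N_t$ is a convex cone, and $\{(t,n):n\in N_t\}$ is closed. The map $\pi$ is $2$-Lipschitz on $T^*$, and $z-\pi z\in N_{\pi z}$. If $n\in N_t$ and $|n|<r$, then $\pi(t+n)=t$. Finally,
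\begin{equation}\label{reach}
\la n,s-t\ra\le\frac{|n|\,|s-t|^2}{2r}\qquad(s,t\in T,\ n\in N_t).
\end{equation}
For convex $T$ the right-hand side may be replaced by $0$.

Fix a closed ball $D$ whose interior contains $T^*$. Let $B=C^2(D)$, and let $\|f\|$ be the largest of the supremum norms of $f$, $\nabla f$ and $\nabla^2f$. For a unit vector $e$ write $f_{ee}=e^T\nabla^2f\,e$. We call $t\in T$ a \emph{critical point} of $f$ if $\nabla f(t)\in N_t$; these are the extended outward critical points of the literature. A number is a \emph{regular value} of $f$ if it is not the value at a critical point. Put $A_c(f)=\{t\in T:f(t)\ge c\}$.

The next notion is modeled on tilt stability [Poliquin and Rockafellar (1998)].

\begin{definition}
Let $t$ be a critical point of $h\in B$. A unit vector $e$ is an \emph{unstable direction} at $t$ if there are $t_j\ne s_j$ in $T$, both tending to $t$, and $n_j\in N_{t_j}$ tending to $\nabla h(t)$, such that $(s_j-t_j)/|s_j-t_j|\to e$ and
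\begin{equation}\label{unst}
b:=\lim_{j\to\infty}\frac{\la n_j,s_j-t_j\ra}{|s_j-t_j|^2}\ \ge\ -\frac12h_{ee}(t).
\end{equation}
The point $t$ is \emph{stable} if there is no such direction, and \emph{unstable} otherwise.
\end{definition}

By a diagonal argument, the unstable directions at $t$ form a closed set. By \eqref{reach}, $t$ is stable if $\nabla^2h(t)$ is negative definite and either $T$ is convex or $\nabla h(t)=0$.

\subsection{Hypotheses and basic properties}

We always assume that $X$ is centered and has $C^2$ paths almost surely, and that $T_+=\{t\in T:\nu(t)>0\}$ has at least two points. For $Y$ in the closed linear span of $\{X(s),s\in D\}$ put $h_Y(s)=\E\{YX(s)\}$. These functions form the Cameron--Martin space $H\subset B$, with $\|h_Y\|_H^2=\Var Y$. If $Y$ is a derivative of $X$ at a point, then $\la h_Y,g\ra_H$ is the same derivative of $g$. Hence a vector of derivatives of $X$ is nondegenerate exactly when the corresponding derivatives of $g\in H$ can be prescribed freely.

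For $E\subset B$ let $m(E)=\inf\{\|h\|_H:h\in E\cap H\}$. Closed balls of $H$ are compact in $B$. For closed $E$ and open $U$ the Gaussian large deviation principle [Bogachev (1998), Chapter 4] states that
\begin{equation}\label{ldp}
\limsup_{u\to\infty}\frac{\log\P\{X/u\in E\}}{u^2}\le-\frac{m(E)^2}2,\qquad
\liminf_{u\to\infty}\frac{\log\P\{X/u\in U\}}{u^2}\ge-\frac{m(U)^2}2 .
\end{equation}
In particular, $\P\{\sup_TX\ge u\}=\exp\{-u^2/(2\sigma_T^2)+o(u^2)\}$.

The following conditions will be used.
\begin{itemize}
\item[(A1)] $\nabla X(t)$ is nondegenerate for $t\in T$, and $(X(t),\nabla X(t))$ is nondegenerate for $t\in T_+$.
\item[(A2)] For distinct $t,s\in T_+$, the vector $(X(t),\nabla X(t),X_{ij}(t),i\le j,\ X(s),\nabla X(s))$ is nondegenerate.
\item[(A3)] Let $t\in T_+$, $a>0$, $v\in\R^N$ and $h=h_Y$ with $Y=aX(t)+\la v,\nabla X(t)\ra$. If $t$ is a critical point of $h$ and $\la v,\nabla h(t)\ra=0$, then $t$ is stable.
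\item[(A3$'$)] Every $t\in T$ with $\nu(t)=\sigma_T^2$ is a stable critical point of $h_{X(t)}$.
\end{itemize}
If $\nu(t)=\sigma_T^2$, then $h_{X(t)}$ is maximal on $T$ at $t$, by the Cauchy--Schwarz inequality. So (A3) implies (A3$'$).

\begin{lemma}\label{lem:A3}
Under \textup{(A1)}, condition \textup{(A3)} holds in each of the following cases:
\begin{itemize}
\item[(i)] $T$ is convex, $X$ has stationary increments, $X(0)=0$, and $Q(t)=-\E\{X(t)\nabla^2X(t)\}$ is nondegenerate for $t\in T_+$;
\item[(ii)] $\nu$ is constant in a neighborhood of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The matrix $Q(t)$ is nonnegative definite and $\E\{X_i(t)X_{jk}(t)\}=0$ [Cheng and Xiao (2016), Lemmas 2.2 and 2.3]. Hence $\nabla^2h(t)=-aQ(t)$ is negative definite.

(ii) Let $\Lambda(t)$ be the covariance matrix of $\nabla X(t)$. Then $\nabla h(t)=\Lambda(t)v$, so $\la v,\nabla h(t)\ra=0$ forces $v=0$. Thus $\nabla h(t)=0$ and $\nabla^2h(t)=-a\Lambda(t)$.
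\end{proof}

\begin{lemma}\label{lem:dual}
For $t\ne s$ let $K_{t,s}=\{f\in B:\nabla f(t)\in N_t,\ f(s)\ge f(t)\ge1\}$. Then $m(K_{t,s})=1/\rho(t,s)$. In particular, $\rho>0$ under \textup{(A2)}.
\end{lemma}

\begin{proof}
The random variables in \eqref{rho} form a convex set $\mathcal Z$, whose distance from $0$ in $L^2$ is $\rho(t,s)$. We have $h_Y\in K_{t,s}$ if and only if $\E\{YZ\}\ge1$ for all $Z\in\mathcal Z$. This implies $\|h_Y\|_H\ge1/\rho(t,s)$. If $\rho(t,s)>0$, equality holds for $Y=Z_0/\Var Z_0$, where $Z_0$ is the element of least norm in the closure of $\mathcal Z$.
\end{proof}

\section{The Euler characteristic}

\subsection{A degree formula}

Morse theory on sets of positive reach is due to Fu (1989). We need to handle degenerate functions as well, so we work instead with the envelope of Moreau (1965),
\[
F(x)=F_f(x)=\max_{t\in T}\Big\{f(t)-\frac{|x-t|^2}{2\ep}\Big\},
\]
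parametrized as in the normal map of Robinson (1992). Let $O=\{x:\dist(x,T)<r/8\}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:env}
For every $M>0$ there is $\ep_0(M)>0$ such that the following hold whenever $\|f\|\le M$ and $0<\ep\le\ep_0(M)$.
\begin{itemize}
\item[(i)] For $x\in O$, the equation $z-\ep\nabla f(\pi z)=x$ has a unique solution $z\in T^*$. It is Lipschitz in $x$ and continuous in $(f,x)$. The point $p(x)=\pi z$ is the unique maximizer defining $F(x)$. With $n(x)=(z-\pi z)/\ep\in N_{p(x)}$ we have
\begin{equation}\label{grad}
-\nabla F(x)=\frac{x-p(x)}\ep=n(x)-\nabla f(p(x)).
\end{equation}
\item[(ii)] The zeros of $\nabla F$ in $O$ are the critical points of $f$, and $F=f$ at these points.
\item[(iii)] For $c>0$, the set $\{F\ge c\}$ lies in $O$ and is homotopy equivalent to $A_c(f)$.
\end{itemize}
\end{lemma}

If $c>0$ is a regular value of $f$, then $\{F\ge c\}$ is a compact $C^1$ manifold with outward normal $-\nabla F$. The Poincar\'e--Hopf theorem gives
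\begin{equation}\label{deg}
\varphi(A_c(f))=\deg(-\nabla F,\{F>c\},0).
\end{equation}
For those $f$ which have $1$ as a regular value, put
\[
\Delta(f)=\varphi(A_1(f))-\one_{\{A_1(f)\neq\emptyset\}}.
\]
These $f$ form an open subset of $B$, on which $\Delta$ is locally constant by \eqref{deg}.

\subsection{The mean Euler characteristic on rare events}

For functions $g^i$ and a vector $y$, write $y\cdot g=\sum_iy_ig^i$.

\begin{lemma}\label{lem:null}
Let $V\subset D$ be a closed ball, and let $g^0,\dots,g^N\in B$ be such that the vectors $(g^i(t),\nabla g^i(t))$ form a basis of $\R^{N+1}$ for each $t\in V$. Let $f\in B$ and $c\in\R$. Then, for almost every $y\in\R^{N+1}$, the function $f+y\cdot g$ has no critical point in $V$ with value $c$.
\end{lemma}

\begin{proof}
If $t$ is such a point and $n\in N_t$ is the gradient there, then $y$ is determined by $(t,n)$ and is a locally Lipschitz function of it. The pairs $(t,n)$ are covered by the images of $T^*\subset\R^N$ under the Lipschitz maps $z\mapsto(\pi z,j(z-\pi z))$, $j\ge1$. So the exceptional set has Hausdorff dimension at most $N$.
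\end{proof}

Let $\cN(f)\ge1$ be the number of critical points of $f$.

\begin{lemma}\label{lem:count}
Assume \textup{(A1)}. Each $u>0$ is almost surely a regular value of $X$. There are constants $C$ and $C_q$, $q>1$, such that for all $u>0$ and all closed $E\subset B$,
\begin{equation}\label{count}
\E\big\{(\cN(X)+|\varphi(A_u)|)\one_E(X)\big\}\le C_q\,\P\{\dist(X,E)\le C\}^{1/q}.
\end{equation}
Consequently $\mathrm{Err}(u)=\E\{\Delta(X/u)\}$, and for closed $E$,
\begin{equation}\label{countld}
\limsup_{u\to\infty}u^{-2}\log\E\big\{|\Delta(X/u)|\one_E(X/u)\big\}\le-m(E)^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $t\in T_+$, take an orthonormal basis $\eta_0,\dots,\eta_N$ of the span of $X(t),\nabla X(t)$, and put $g^i=h_{\eta_i}$. Lemma \ref{lem:null} applies on a ball about $t$, and $X-\eta\cdot g$ is independent of $\eta$. Countably many such balls cover $T_+$, while $X$ vanishes on $T\setminus T_+$. This proves the first claim.

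In the same way, cover $T$ by finitely many closed balls $V$, each with orthonormal variables $\eta_1,\dots,\eta_N$ such that the matrix $G=(\nabla g^1,\dots,\nabla g^N)$ is invertible on $V$. Let $\cN_V$ count the critical points in $V$. Suppose that $|y|\le1$ and that $t\in V$ is critical for $f+y\cdot g$, with gradient $n$. Then $|n|\le M:=C(1+\|f\|)$. The point $z=t+rn/(2M)$ lies in $T^*$, determines $t=\pi z$, and satisfies
\[
y=G(\pi z)^{-1}\big[(2M/r)(z-\pi z)-\nabla f(\pi z)\big].
\]
The right-hand side is a $CM$-Lipschitz function of $z$ on $T^*\cap\pi^{-1}V$. By the area formula,
\[
\int_{|y|\le1}\cN_V(f+y\cdot g)\,dy\le C(1+\|f\|)^N .
\]
For $\Psi\ge0$ and $|y|\le1$, the Cameron--Martin formula gives $\E\Psi(X)\le\E\{e^{|\eta|}\Psi(X+y\cdot g)\}$. Take $\Psi(f)=\cN_V(f+\la w,\cdot\ra)\one_E(f)$ with $|w|\le1$, and average over $y$. We obtain
\[
\E\{\cN_V(X+\la w,\cdot\ra)\one_E(X)\}\le C\,\E\big\{e^{|\eta|}(1+\|X\|)^N\one_{\{\dist(X,E)\le C\}}\big\}.
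\]
By H\"older's inequality and Fernique's theorem, $\E\{\cN(X+\la w,\cdot\ra)\one_E(X)\}$ obeys the bound in \eqref{count}, uniformly in $|w|\le1$.

The degree in \eqref{deg} is unchanged when the target $0$ is replaced by a small $w$. Since $\nabla F$ is Lipschitz, for almost every $w$ the modulus of the degree is at most the number of solutions of $-\nabla F(x)=w$. For such a solution, \eqref{grad} shows that $p(x)$ is critical for $f+\la w,\cdot\ra$ and that $x=p(x)+\ep w$. Hence $|\varphi(A_u)|\le\cN(X+\la w,\cdot\ra)$ for almost every small $w$. Averaging over shrinking balls of $w$ and using Fatou's lemma, we obtain \eqref{count}.

For \eqref{countld}, apply \eqref{count} to $uE$, and apply \eqref{ldp} to the closed $\delta$-neighborhood $E_\delta$ of $E$. Then let $q\to1$ and $\delta\to0$; by compactness, $m(E_\delta)\to m(E)$.
\end{proof}

\section{Excursion probability}

\subsection{Preliminaries}

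Let $\cB=\bigcup_{t\ne s}K_{t,s}$. This is the set of functions having a critical point, with value at least $1$, which is not the unique maximizer on $T$. Let $\overline\cB$ be its closure in $B$.

\begin{lemma}\label{lem:bad}
\textup{(i)} If $f\notin\cB$ and $1$ is a regular value of $f$, then $\Delta(f)=0$.

\textup{(ii)} If $h\in\overline\cB$, then $h\in\cB$ or $h$ has an unstable critical point with value at least $1$.

\textup{(iii)} Assume \textup{(A2)}. Every $h\in H$ with one of the two properties in \textup{(ii)} is a limit in $H$ of functions $k$ having a critical point $t$ with $1\le k(t)<\max_Tk$. In particular, $h\in\overline\cB$ and $\|h\|_H\ge1/\rho$. Moreover, $m(\overline\cB)=1/\rho$.
\end{lemma}

\begin{proof}
(i) Suppose that $A_1(f)\ne\emptyset$. Then the only critical point of $F$ in $\{F\ge1\}$ is its maximizer, which is an interior point. The flow of $\nabla F$ carries $\{F\ge1\}$, within itself, into a small ball about this point. So the set is contractible.

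(ii) Let $f_j\in K_{t_j,s_j}$ tend to $h$. We may assume that $t_j\to t$ and $s_j\to s$. If $s\ne t$, then $h\in K_{t,s}$. Otherwise put $n_j=\nabla f_j(t_j)$ and pass to a subsequence along which $(s_j-t_j)/|s_j-t_j|\to e$. Taylor's formula gives
\[
0\le f_j(s_j)-f_j(t_j)=\la n_j,s_j-t_j\ra+|s_j-t_j|^2\big(\tfrac12h_{ee}(t)+o(1)\big).
\]
Together with \eqref{reach}, this yields \eqref{unst} along a further subsequence.

(iii) If $h\in K_{t,s}$, add a small positive multiple of some $g\in H$ with $g(t)=0$, $\nabla g(t)=0$ and $g(s)=1$.

Now let $t$ be unstable, with $t_j,s_j,n_j$ as in \eqref{unst}. By (A2) there is a finite-dimensional subspace of $H$ in which the value, gradient and Hessian at any point near $t$ can be prescribed, with uniformly bounded norm. Given $\delta>0$, add an element of this subspace to $h$ to obtain $k_j$ with
\[
k_j(t_j)=h(t),\qquad\nabla k_j(t_j)=n_j,\qquad\nabla^2k_j(t_j)=\nabla^2h(t)+\delta I .
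\]
Then $\limsup_j\|k_j-h\|_H\le C\delta$. The Hessians of the $k_j$ are equicontinuous, so
\[
k_j(s_j)-k_j(t_j)\ge|s_j-t_j|^2(\delta/2+o(1))>0
\]
for large $j$. The remaining claims follow from (ii) and Lemma \ref{lem:dual}.
\end{proof}

Under (A2), we call $h\in\overline\cB\cap H$ \emph{extremal} if $\|h\|_H=1/\rho$.

\subsection{The size and the sign of the error}

We first show that $\Delta$ is nonzero at functions whose norm is arbitrarily close to $1/\rho$.

\begin{lemma}\label{lem:lower}
Assume \textup{(A2)}. For every $\delta>0$ there is $k\in H$ such that $\|k\|_H<1/\rho+\delta$, $1$ is a regular value of $k$, and $\Delta(k)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bad}(iii) and a slight dilation, some $h$ with $\|h\|_H<1/\rho+\delta$ has a critical point $t_0$ with $1<h(t_0)<\max_Th$. Fix a small $\ep\le\ep_0(\|h\|+1)$. By Rademacher's theorem, $\pi$ has a derivative $P$ at points $z$ arbitrarily close to $t_0+\ep\nabla h(t_0)$. Take such a $z$ and put $t=\pi z$.

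The polynomial $A\mapsto\det(I-(I+\ep A)P)$ on symmetric matrices is not identically zero, since it equals $1$ at $A=-I/\ep$. Prescribing derivatives at $t$ as in the last proof, we find $k\in H$ close to $h$ with
\begin{equation}\label{generic}
\nabla k(t)=(z-t)/\ep,\qquad\det\big(I-(I+\ep\nabla^2k(t))P\big)\ne0 .
\end{equation}
Thus $t$ is critical for $k$. We may assume that $\|k\|_H<1/\rho+\delta$ and $1<c:=k(t)<\max_Tk$.

Let $\mathcal A\subset H$ be the closed affine space of functions which agree with $k$ to second order at $t$. By (A2), each $s\in T_+\setminus\{t\}$ is the center of a ball $V$ on which Lemma \ref{lem:null} applies with functions $g^i\in H$ that vanish to second order at $t$. So the functions without a critical point of value $c$ in $V$ form an open dense subset of $\mathcal A$. By Baire's theorem we may assume that $t$ is the only critical point of $k$ with value $c$.

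Let $F=F_k$. For $z'$ near $z$, \eqref{grad} reads
\[
-\ep\nabla F\big(z'-\ep\nabla k(\pi z')\big)=z'-\pi z'-\ep\nabla k(\pi z').
\]
The map $z'\mapsto z'-\ep\nabla k(\pi z')$ is bi-Lipschitz, sends $z$ to $t$, and has an invertible derivative at $z$. By \eqref{generic}, $\nabla F$ has an invertible derivative at $t$. Hence $t$ is an isolated zero of index $\pm1$, and by compactness $c$ is an isolated critical value.

Choose $c_-<c<c_+$ close to $c$. By \eqref{deg}, $\varphi(A_{c_-}(k))-\varphi(A_{c_+}(k))=\pm1$, and both sets are nonempty. So one of $k/c_-$ and $k/c_+$ has the required properties.
\end{proof}

The next two lemmas give a condition under which $\Delta$ is nonnegative.

\begin{lemma}\label{lem:concave}
Let $t$ be a critical point of $h\in B$. Let $L\subset\R^N$ be a subspace and $\gamma\in(0,1]$, and suppose that $\dist(e,L)>\gamma$ for every unstable direction $e$ at $t$. Put $M=\|h\|+1$ and $K=M(1+1/r)$, and fix $\ep\le\min\{\ep_0(M),\gamma^2/K\}$. Then there is an open ball $V$ about $t$ such that, for all $f$ near $h$,
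\[
\la\nabla F_f(y)-\nabla F_f(x),y-x\ra<0\qquad\text{whenever }x,y\in V\text{ and }0\ne y-x\in L .
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails along sequences $f_j\to h$ and $x_j,y_j\to t$. Let $(t_j,n_j)$ and $(s_j,n_j')$ be the pairs $(p,n)$ which Lemma \ref{lem:env} attaches to $x_j$ and $y_j$. Both tend to $(t,\nabla h(t))$. Put $d_j=s_j-t_j$ and $w_j=\nabla F_{f_j}(x_j)-\nabla F_{f_j}(y_j)$. By \eqref{grad}, $y_j-x_j=d_j+\ep w_j$. So $\la w_j,d_j+\ep w_j\ra\le0$, which gives
\begin{equation}\label{mono}
\ep|w_j|^2\le-\la w_j,d_j\ra=\la n_j,d_j\ra+\la n_j',-d_j\ra+\la\nabla f_j(s_j)-\nabla f_j(t_j),d_j\ra .
\end{equation}
By \eqref{reach}, the right-hand side is at most $K|d_j|^2$ for large $j$. Hence $\ep|w_j|\le\gamma|d_j|$. It follows that $d_j\ne0$ and $\dist(d_j,L)\le\gamma|d_j|$.

Pass to a subsequence with $d_j/|d_j|\to e$. The last term in \eqref{mono} equals $|d_j|^2(h_{ee}(t)+o(1))$, and the sum of the three terms is nonnegative. So one of the first two terms is at least $-|d_j|^2(h_{ee}(t)/2+o(1))$ for infinitely many $j$. Thus $e$ or $-e$ is unstable, although $\dist(e,L)\le\gamma$. This is a contradiction.
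\end{proof}

\begin{lemma}\label{lem:noholes}
Let $h\in B$, and let $\mathcal C$ be the set of its critical points with value at least $1$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] every point of $\mathcal C$ is stable;
\item[(b)] $\mathcal C=\{t\}$, $h(t)=1$, and some linear hyperplane $L$ contains no unstable direction at $t$.
\end{itemize}
Then $\Delta(f)\ge0$ for all $f$ near $h$ which have $1$ as a regular value.
\end{lemma}

\begin{proof}
We may assume that $A_1(f)\ne\emptyset$.

(a) Apply Lemma \ref{lem:concave} with $L=\R^N$ and $\gamma=1$, and cover the compact set $\mathcal C$ by finitely many of the resulting balls. For $f$ near $h$, all critical points of $f$ with value at least $1$ lie in these balls. There $-\nabla F$ is strictly monotone, so each zero is isolated and has index $1$. By \eqref{deg}, $\varphi(A_1(f))$ is the number of these zeros, which is at least one.

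(b) The unstable directions form a compact set disjoint from $L$, so Lemma \ref{lem:concave} applies and gives a ball $V$. Since $t$ is the only maximizer of $h$, we have $F_h<1$ away from $t$. Hence, for $f$ near $h$, the compact manifold $W=\{F_f\ge1\}$ lies in $V$.

The function $F_f$ is strictly concave on each slice of $V$ parallel to $L$. So each nonempty slice of $W$ is convex and contains a unique maximizer of $F_f$ over the whole hyperplane. By uniqueness and compactness, this maximizer depends continuously on the slice. Moving each point along a segment to the maximizer of its slice deforms $W$ onto a copy of its projection to the line $L^\perp$. Every component of $W$ is therefore contractible, and $\varphi(W)\ge1$.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:extremal}
Under \textup{(A2)} and \textup{(A3)}, every extremal function satisfies \textup{(a)} or \textup{(b)} of Lemma \ref{lem:noholes}.
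\end{lemma}

\begin{proof}
Let $h=h_Y$ be extremal, and suppose that $t\in\mathcal C$ has an unstable direction $e$. Put $n=\nabla h(t)$, and let $b$ be as in \eqref{unst}. Consider any $k\in H$ such that, for some $\tau>0$,
\[
k(t)\ge1,\qquad\nabla k(t)=\tau n,\qquad\tau b+\tfrac12k_{ee}(t)\ge0 .
\]
Replacing $n_j$ by $\tau n_j$ shows that $t$ is an unstable critical point of $k$. So $\|k\|_H\ge\|h\|_H$ by Lemma \ref{lem:bad}(iii). Taking $k=h/h(t)$ gives $h(t)=1$. Taking $k=h+\theta g$ with $|\theta|$ small shows that $h$ is orthogonal to every $g\in H$ for which
\begin{equation}\label{var}
g(t)=0,\qquad\nabla g(t)=\kappa n,\qquad\kappa b+\tfrac12g_{ee}(t)=0\qquad\text{for some }\kappa\in\R .
\end{equation}
The case $\kappa=0$ yields
\begin{equation}\label{rep}
Y=aX(t)+\la v,\nabla X(t)\ra+\mu X_{ee}(t)
\end{equation}
for some $a,\mu\in\R$ and $v\in\R^N$.

We claim that $\mu\ne0$. Suppose that $\mu=0$. By (A2) there is $g$ satisfying \eqref{var} with $\kappa=1$, and then $0=\la h,g\ra_H=\la v,n\ra$. Also $\|h\|_H^2=ah(t)+\la v,n\ra=a$, so $a>0$. By (A3), $t$ is stable, which is a contradiction.

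Any other unstable direction $e'$ at $t$ gives a second representation of the form \eqref{rep}. By (A2), $\mu\,ee^T=\mu'e'e'^T$, and so $e'=\pm e$. Thus $L=e^\perp$ contains no unstable direction.

Finally, suppose that $\mathcal C$ contains a point $s\ne t$. Then $h(s)\ge1=h(t)$, so $h\in K_{t,s}$, and $h$ has least norm in this set. Hence $h$ is orthogonal to every $g\in H$ with $g(t)=g(s)=0$ and $\nabla g(t)=0$. This means that $Y$ is a linear combination of $X(t)$, $\nabla X(t)$ and $X(s)$. By (A2), that is incompatible with $\mu\ne0$ in \eqref{rep}. So (b) holds.
\end{proof}

\subsection{Main results and their proofs}

The first theorem places no restriction on the shape of the variance function.

\begin{theorem}\label{thm:abs}
Let $T$ be compact with positive reach, and let $X$ satisfy \textup{(A1)} and \textup{(A2)}. Then, with $\rho$ as in \eqref{rho},
\[
\lim_{u\to\infty}u^{-2}\log\E\big|\varphi(A_u)-\one_{\{A_u\ne\emptyset\}}\big|=-\frac1{2\rho^2}.
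\]
In particular, $|\mathrm{Err}(u)|\le\exp\{-u^2/(2\rho^2)+o(u^2)\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bad}, $\Delta$ vanishes outside $\overline\cB$ and $m(\overline\cB)=1/\rho$. So \eqref{countld} gives the upper bound. The function $k$ of Lemma \ref{lem:lower} has a neighborhood in $B$ on which $|\Delta|\ge1$. Applying \eqref{ldp} to this neighborhood and letting $\delta\to0$ gives the lower bound.
\end{proof}

\begin{theorem}\label{thm:signed}
Let $T$ be compact with positive reach, and let $X$ satisfy \textup{(A1)}, \textup{(A2)} and \textup{(A3)}. Then $0<\rho<\sigma_T$, the error $\mathrm{Err}(u)$ is positive for all large $u$, and
\[
\lim_{u\to\infty}u^{-2}\log\Big(\E\{\varphi(A_u)\}-\P\Big\{\sup_{t\in T}X(t)\ge u\Big\}\Big)=-\frac1{2\rho^2}.
\]
Hence \eqref{heur} holds for $\alpha<(\rho^{-2}-\sigma_T^{-2})/2$ and fails for $\alpha>(\rho^{-2}-\sigma_T^{-2})/2$.
\end{theorem}

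\begin{proof}
By Lemmas \ref{lem:noholes} and \ref{lem:extremal}, there is an open set $U\subset B$ which contains all extremal functions and on which $\Delta\ge0$. The negative part $\Delta^-$ therefore vanishes outside the closed set $E=\overline\cB\setminus U$. The infimum $m(E)$ is attained if it is finite, so $m(E)>1/\rho$. By \eqref{countld} and Theorem \ref{thm:abs}, $\E\Delta^-(X/u)$ is exponentially smaller than $\E|\Delta(X/u)|$. Since
\[
\mathrm{Err}(u)=\E|\Delta(X/u)|-2\,\E\Delta^-(X/u),
\]
the positivity and the limit follow. The inequality $\rho<\sigma_T$ follows from Theorem \ref{thm:valid}(i) below, whose proof does not use it.
\end{proof}

Combining this with Lemma \ref{lem:A3} gives the following.

\begin{corollary}\label{cor}
Assume \textup{(A1)} and \textup{(A2)}. The conclusions of Theorem \ref{thm:signed} hold if $T$ is convex, $X$ has stationary increments, $X(0)=0$ and $\E\{X(t)\nabla^2X(t)\}$ is nondegenerate on $T_+$. They also hold if $T$ has positive reach and $\nu$ is constant near $T$.
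\end{corollary}

The last theorem decides when the error is super-exponentially small.

\begin{theorem}\label{thm:valid}
Let $T$ be compact with positive reach, and let $X$ satisfy \textup{(A1)}.
\begin{itemize}
\item[(i)] Under \textup{(A2)}, we have $\rho<\sigma_T$ if and only if \textup{(A3$'$)} holds.
\item[(ii)] Without \textup{(A2)}, the heuristic \eqref{heur} holds for some $\alpha>0$, provided that \textup{(A3$'$)} holds and $\Var(X(t)-X(s))>0$ for any two distinct maximizers $t,s$ of $\nu$ on $T$.
\item[(iii)] If $N=2$, $T$ is convex, \textup{(A2)} holds and \textup{(A3$'$)} fails, then $\mathrm{Err}(u)=\exp\{-u^2/(2\sigma_T^2)+o(u^2)\}$. So \eqref{heur} fails for every $\alpha>0$.
\end{itemize}
\end{theorem}

\begin{proof}
If $h\in H$ and $h(t)\ge1$, then $\|h\|_H\ge1/\sigma_T$. Equality holds exactly when $\nu(t)=\sigma_T^2$ and $h=h^t:=h_{X(t)}/\sigma_T^2$. Under the variance condition in (ii), which (A2) implies, we have $h^t(s)<1=h^t(t)$ for all $s\in T\setminus\{t\}$. So $h^t\notin\cB$.

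If (A3$'$) holds, Lemma \ref{lem:bad}(ii) shows that no $h^t$ lies in $\overline\cB$. Hence $m(\overline\cB)>1/\sigma_T$. Together with \eqref{countld} and Lemma \ref{lem:bad}, this proves (ii) and one direction of (i). If (A2) holds and (A3$'$) fails, Lemma \ref{lem:bad}(iii) puts some $h^t$ in $\overline\cB$. Then $\rho=\sigma_T$, which completes (i).

In (iii) the extremal functions are of the form $h^t$. By the argument for Theorem \ref{thm:signed}, it suffices to verify (b) of Lemma \ref{lem:noholes}. Put $n=\nabla h^t(t)=\nabla\nu(t)/(2\sigma_T^2)$. If $n\ne0$, the finiteness of $b$ in \eqref{unst} forces $\la n,e\ra=0$ for every unstable $e$, and we take $L=\R n$. If $n=0$, let $e$ point from $t$ to another point of $T$. Then $\nu_{ee}(t)\le0$, so
\[
\sigma_T^2h^t_{ee}(t)=\tfrac12\nu_{ee}(t)-\Var\la e,\nabla X(t)\ra<0 .
\]
Since $b\le0$ on a convex set, neither $e$ nor $-e$ is unstable, and we take $L=\R e$.
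\end{proof}

\section{Further remarks and examples}

\begin{remark}[Stationary increments]
Conditions (H1)--(H3) of Cheng and Xiao (2016) imply the hypotheses of Corollary \ref{cor}. We do not need their H\"older condition, and $T$ may contain the origin. For $C^2$ fields, all the nondegeneracy hypotheses hold as soon as the spectral measure has a nonzero absolutely continuous part. Indeed, the variances and quadratic forms concerned dominate the integral, against this part, of a nonnegative real analytic function which is not identically zero. Theorem \ref{thm:valid}(ii) also covers degenerate fields, such as the cosine field in their Section 5.
\end{remark}

\begin{remark}[Rectangles]
Let $T$ be a rectangle, $\nu(t)=\sigma_T^2$ and $\mathcal I=\{i:\nu_i(t)=0\}$. Then $t$ is stable for $h_{X(t)}$ if and only if $(\E\{X(t)X_{ij}(t)\})_{i,j\in\mathcal I}$ is negative definite. To see this, note that each coordinate contributes a nonpositive term to $\la n_j,s_j-t_j\ra$. So \eqref{unst} forces $b\le0$ and $e_i=0$ for $i\notin\mathcal I$. Conversely, every such $e$ is obtained with $b=0$ from points of the face $\{s\in T:s_i=t_i,\ i\notin\mathcal I\}$. Thus (A3$'$) is the sufficient condition of Cheng (2024).

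This condition cannot be dropped. Let $Z$ have covariance $e^{-|s-t|^2/2}$, and let $X(t)=e^{-2t_1t_2}Z(t)$ on $T=[0,1]^2$. At the origin the matrix above has eigenvalues $-3$ and $1$. So \eqref{heur} is false for this field, by Theorem \ref{thm:valid}(iii). Compare the examples with zero critical radius in Takemura and Kuriki (2003).
\end{remark}

\begin{remark}[Closed manifolds]\label{rem:manifold}
Let $X$ be given only on a smooth closed submanifold $T$, and suppose that (A1) and (A2) hold for the derivatives along $T$. Let $W$ be an independent $\R^N$-valued field whose components are independent copies of $Z$. The extension $X(\pi x)+\la W(x),x-\pi x\ra$, cut off away from $T$, satisfies (A1) and (A2). If $\nu$ is constant on $T$, we divide the extension by its standard deviation before cutting it off. So our results apply.

Let $\nabla_T$ be the gradient along $T$. Lemma \ref{lem:dual} gives
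\[
\frac1{\rho^2(t,s)}=\frac1{\Var(X(t)\mid\nabla_TX(t))}+\frac{\big(1-\E\{X(s)\mid X(t)=1,\nabla_TX(t)=0\}\big)_+^2}{\Var(X(s)\mid X(t),\nabla_TX(t))}.
\]
Hence $\rho$ is the threshold $b_{\rm cri}$ of Kuriki, Takemura and Taylor (2022). For unit variance, $\rho^{-2}=1+\sigma_c^{-2}$, so the bound \eqref{tta} is attained.
\end{remark}

\begin{example}
Let $X=Z$, and let $T$ be any compact convex set with at least two points. Put $x=|s-t|^2/2$. The unconstrained optimum in \eqref{rho} has $v=\lambda e^{-x}(s-t)$ with $\lambda>0$, which lies in $S_t$. Therefore
\[
\rho^2(t,s)=\frac{w}{1+w},\qquad w=\frac{1-(1+2x)e^{-2x}}{(1-e^{-x})^2}.
\]
We have $w\le2$, because $e^{2x}-4e^x+3+2x$ vanishes at $0$ and has derivative $2(e^x-1)^2$. Also $w\to2$ as $x\to0$. So $\rho^2=2/3$ and $\mathrm{Err}(u)=\exp\{-3u^2/4+o(u^2)\}$.
\end{example}

We now show that (A3) cannot be omitted from Theorem \ref{thm:signed}. The idea is to make a secondary peak cancel a saddle exactly.

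\begin{proposition}
There is a smooth Gaussian field on a surface diffeomorphic to the sphere which satisfies \textup{(A1)} and \textup{(A2)}, and for which
$\limsup_{u\to\infty}u^{-2}\log|\mathrm{Err}(u)|<-1/(2\rho^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Morse function.} Let $T\subset\R^3$ be a smooth sphere which coincides with the planes $t_3=\pm1$ near $q_\pm=(0,0,\pm1)$. There we use the coordinates $x=(t_1,t_2)$. Take a Morse function $g_0$ on $T$ with exactly three critical points in $\{g_0\ge0\}$. These are a global maximum $q_0$ with $g_0(q_0)>0$, and the points $q_\pm$, with
\[
g_0=-|x|^2/2\ \text{ on a disc }U_+\text{ about }q_+,\qquad g_0=-x_1^2/6+x_2^2/2\ \text{ on a disc }U_-\text{ about }q_- .
\]
(A ring-shaped ridge passes through $q_0$ and the saddle $q_-$, and $q_+$ is a separate peak.) Fix $\gamma>0$ so small that $g=1+\gamma g_0$ takes values in $[1/2,4/3]$ and $t\mapsto(t_1/g,t_2/g,t_3)$ is an embedding of $T$. Below, $\ep>0$ is chosen small, and then $\delta>0$ is chosen small.

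\emph{Step 2: matching the peak to the saddle.} Let $G$ be a smooth germ at $0\in\R^2$ with $G(0)=1$, $\nabla G(0)=0$ and invertible Hessian. Let $G^*(y)$ be the critical value of $G+\la y,\cdot\ra$ near $0$. This Legendre transformation is a bijection on such germs, and $\nabla^2G^*(0)=-\nabla^2G(0)^{-1}$. For $\theta=(\theta_0,\theta')\in\mathbb S^2$ near the pole $(1,0,0)$, put $\psi_G(\theta)=\theta_0G^*(\ep\theta'/\theta_0)$. The Hessian of $\psi_G$ at the pole is $-I+\ep^2\nabla^2G^*(0)$.

Let $\psi_-$ correspond to the germ of $g$ at $q_-$. Its Hessian is $-\operatorname{diag}(1-3\ep^2/\gamma,\,1+\ep^2/\gamma)$. In the coordinates given by longitude and height, the local map $\Sigma(\omega,z)=(\kappa\omega,z/\kappa)$ preserves spherical area. For a suitable $\kappa$, the function $\psi_+=\psi_-\circ\Sigma$ has Hessian $-\beta I$, where
\[
\beta=\big[(1-3\ep^2/\gamma)(1+\ep^2/\gamma)\big]^{1/2}=1-\ep^2/\gamma+O(\ep^4).
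\]
Hence $\psi_+=\psi_G$ for a germ $G$ with Hessian $-(\gamma+O(\ep^2))I$. Using a cutoff on a sufficiently small disc, we modify $g$ near $q_+$ to obtain $\tilde g$ which has the germ $G$ at $q_+$ and satisfies $\|\tilde g-g\|_{C^2}=O(\ep^2)$.

\emph{Step 3: the field.} With $\zeta=(\xi,\eta_1,\eta_2,\eta_3)$ standard Gaussian, put
\[
X^0(t)=\tilde g(t)(\xi\cos\ep+\eta_3t_3\sin\ep)+\ep(\eta_1t_1+\eta_2t_2)=\sigma(t)\la\zeta,\Phi(t)\ra ,
\]
where $\sigma>0$ and $|\Phi|=1$. By Step 1, $\Phi$ embeds $T$ in $\mathbb S^3$. Let $Z$ be an independent field on $\R^4$ with covariance $e^{-|a-a'|^2/2}$, and define
\[
X=\sqrt{1-\delta}\,X^0+\sqrt\delta\,\sigma\,Z\circ\Phi .
\]
This field satisfies (A1) and (A2) along $T$, and we extend it as in Remark \ref{rem:manifold}. Its correlation is $k(\la\Phi(t),\Phi(s)\ra)$, where $k(x)=(1-\delta)x+\delta e^{x-1}$. Since $k(1)=k'(1)=1$, the fields $X$ and $X^0$ have the same variance $\nu(t)$ and the same gradient covariance $\Lambda(t)$ along $T$.

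The function $h=h_{X(q_+)}$ has norm $1$ and a critical point of value $1$ at $q_+$. Moreover, $h(q_0)$ is close to $g(q_0)>1$. So $\rho\ge1$ by Lemma \ref{lem:dual}.

\emph{Step 4: localization.} Let $J_\pm(u)$ be the expected sum of $\operatorname{sgn}\det\nabla^2X(t)$ over the critical points $t\in U_\pm$ with $X(t)\ge u$. For small $c,\tau>0$, which depend only on $g$, let $\mathcal G$ be the open set of $f$ such that $\|f-ag\|_{C^2(T)}<\tau$ for some $a<1+c$.

If $a\le1/2$, then $f<1$ on $T$. Otherwise $f/a$ is a small perturbation of the Morse function $g$. Then only the critical points near $q_0$ and $q_\pm$ can have $f\ge1$, and the one near $q_0$ is the global maximum. In both cases $\Delta(f)$ is the signed count of the critical points in $U_+\cup U_-$ with value at least $1$.

Now $\E\|X-\xi g\|_{C^2(T)}^2$ is as small as we wish. By Gaussian concentration, $\P\{\|X-\xi g\|_{C^2(T)}\ge\tau u/2\}=O(e^{-u^2})$. Hence $X$ lies within a fixed distance of the complement of $u\mathcal G$ with probability $O(e^{-(1+c)^2u^2/2})$. By \eqref{count} with $q=1+c$,
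\begin{equation}\label{loc}
\mathrm{Err}(u)=J_+(u)+J_-(u)+O(e^{-(1+c)u^2/2}).
\end{equation}

\emph{Step 5: cancellation.} By the weighted Rice formula [Aza\"is and Wschebor (2008), Theorem 2], $J_\pm(u)$ is determined by the law of $(X,\nabla X)$ at each point and by $\E\{\det\nabla^2X\mid X,\nabla X\}$. By Gaussian regression, these depend only on the functions $\nu$ and $\Lambda$, because
\begin{gather*}
\E\{XX_i\}=\tfrac12\nu_i,\qquad\E\{XX_{ij}\}=\tfrac12\nu_{ij}-\Lambda_{ij},\qquad
\E\{X_kX_{ij}\}=\tfrac12(\partial_i\Lambda_{jk}+\partial_j\Lambda_{ik}-\partial_k\Lambda_{ij}),\\
\E\{X_{11}X_{22}-X_{12}^2\}=\partial_1\partial_2\Lambda_{12}-\tfrac12\partial_2^2\Lambda_{11}-\tfrac12\partial_1^2\Lambda_{22}.
\end{gather*}
So we may compute $J_\pm$ with $X^0$ in place of $X$.

On $U_\pm$ we have $X^0=R(\theta_0\tilde g(x)+\ep\la\theta',x\ra)$. Here $R\theta=(\xi\cos\ep\pm\eta_3\sin\ep,\eta_1,\eta_2)$ is standard Gaussian in $\R^3$, so $\theta$ is uniform on $\mathbb S^2$ and independent of $R>0$. Since $\nabla\tilde g$ is injective on $U_\pm$, there is almost surely at most one critical point. Its sign is $\pm1$ and its value is $R\psi_\pm(\theta)$. This extends the germs $\psi_\pm$ of Step 2; we put $\psi_\pm=0$ when there is no critical point.

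If $\theta_0\ge1/2$, then $\psi_\pm\le\theta_0+C\ep^2|\theta'|^2\le1-|\theta'|^2/4$. If $\theta_0<1/2$, then $\psi_\pm\le3/4$. So, for small $c_1>0$, the sets $\{\psi_\pm\ge1-c_1\}$ lie in the neighborhood of the pole where $\psi_+=\psi_-\circ\Sigma$. As $\Sigma$ preserves area, the laws of $\psi_+(\theta)$ and $\psi_-(\theta)$ agree on $[1-c_1,1]$. Therefore
\[
|J_+(u)+J_-(u)|=\big|\P\{R\psi_+\ge u\}-\P\{R\psi_-\ge u\}\big|\le\P\{R\ge u/(1-c_1)\}.
\]
With \eqref{loc}, this gives $\limsup u^{-2}\log|\mathrm{Err}(u)|<-1/2\le-1/(2\rho^2)$.
\end{proof}

\begin{remark}
We do not determine the subexponential factor in \eqref{main}. When (A3$'$) fails, Theorems \ref{thm:abs} and \ref{thm:valid}(i) show in every dimension that $\E|\Delta(X/u)|$ is not super-exponentially small. For the signed error we have proved this only on convex sets in the plane.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:env}]
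(i) Let $x\in O$, and let $p$ be any maximizer defining $F(x)$. Comparison with $\pi x$ gives $|x-p|^2\le(r/8)^2+4M\ep$, so $|x-p|<r/4$ for small $\ep$. Put $n=\nabla f(p)+(x-p)/\ep$. By maximality and Taylor's formula,
\[
\la n,s-p\ra\le\tfrac12(M+1/\ep)|s-p|^2\qquad(s\in T).
\]
Thus $n\in N_p$, and $|\ep n|\le r/2$ for small $\ep$. The point $z=p+\ep n\in T^*$ therefore satisfies $\pi z=p$ and $z-\ep\nabla f(\pi z)=x$.

If $\ep M\le1/4$, the map $z\mapsto\ep\nabla f(\pi z)$ is $\frac12$-Lipschitz on $T^*$. So the solution $z$ is unique, is $2$-Lipschitz in $x$, and is continuous in $(f,x,\ep)$, including at $\ep=0$. In particular, the maximizer is unique and continuous. It follows that $F$ is $C^1$ on $O$ with $\nabla F(x)=(p(x)-x)/\ep$, which gives \eqref{grad}.

(ii) If $\nabla F(x)=0$, then $x=p(x)$ and $\nabla f(x)=n(x)\in N_x$. Conversely, if $t$ is critical for $f$, then $z=t+\ep\nabla f(t)$ solves the equation with $x=t$, so $p(t)=t$.

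(iii) If $F(x)>0$, then $\dist(x,T)^2\le2M\ep$, so $x\in O$ for small $\ep$. We have $F\ge f$ on $T$ and $f\circ p\ge F$ on $O$. Hence $A_c(f)\subset\{F\ge c\}$, and $p$ maps $\{F\ge c\}$ into $A_c(f)$. If $F(x)\ge c$, the segment from $x$ to $p(x)$ stays in $\{F\ge c\}$. If $t\in A_c(f)$, the maximizers for $x=t$ with parameters $\tau\ep$, $0\le\tau\le1$, form a path from $t$ to $p(t)$ in $A_c(f)$, which depends continuously on $t$. So $p$ is a homotopy inverse of the inclusion.
\end{proof}

\end{document}
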